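\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\med}{\mathrm{med}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Zakharov--Kuznetsov equation on $\T\times\R^2$]{Global well-posedness in $L^2$ for the Zakharov--Kuznetsov equation on $\T\times\R^2$ with zero mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Zakharov--Kuznetsov equation for waves which are periodic, with zero mean, along the magnetic field. By counting the integers at which two resonance circles are almost tangent, we obtain a trilinear convolution estimate which recovers one full derivative. From this we deduce global well-posedness in $H^s(\T\times\R^2)$ for every $s\geq 0$ and zero-mean data of any size. We also show that the norms of $x$-derivatives grow at most polynomially in time.
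\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Zakharov--Kuznetsov equation (ZK) on $\T\times\R^2$, where $\T=\R/(2\pi\Z)$:
\begin{equation}
\label{eq:ZK}
\left\{\begin{array}{cl}
\partial_t u+\partial_x\Delta u&=u\partial_x u,\quad (t,x,y)\in\R\times\T\times\R^2,\\
u(0)&=u_0\in H^s(\T\times\R^2).
\end{array}\right.
\end{equation}
Here $\Delta=\partial_x^2+\Delta_y$ and $u$ is real-valued. The equation models ion-acoustic waves in a plasma with a strong magnetic field in the $x$-direction \cite{ZK}. Lannes--Linares--Saut \cite{LLS} derived it from the Euler--Poisson system.

The mean of $u$ in $x$ is a function of $y$ which does not change in time. We work in the invariant class where it vanishes:
\begin{equation}
\label{eq:Mean}
\cH^s=\Big\{f\in H^s(\T\times\R^2;\R):\ \int_\T f(x,y)\,dx=0\text{ for a.e. }y\Big\}.
\end{equation}
Regular solutions preserve the mass and the energy,
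\begin{equation*}
\mathcal M(u)=\int u^2\,dxdy,\qquad \mathcal E(u)=\int\Big(\frac12|\nabla u|^2+\frac16u^3\Big)dxdy.
\end{equation*}
On $\R^3$ the equation is invariant under $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda y)$. The critical space is $\dot H^{-1/2}$, so the mass is subcritical, and one may ask whether it determines a global flow.

\smallskip

In Euclidean space the answer is known. On $\R^2$ Faminskii \cite{Fa} solved the problem globally in $H^1$. Gr\"unrock--Herr \cite{GH} and Molinet--Pilod \cite{MP} obtained local solutions for $s>\frac12$, and Kinoshita \cite{Ki} reached $s>-\frac14$. On $\R^3$ Ribaud--Vento \cite{RV} treated $s>1$, and Herr--Kinoshita \cite{HK} covered the subcritical range $s>-\frac12$. The results of \cite{Ki,HK} give global well-posedness in $L^2$. Both rely on the nonlinear Loomis--Whitney inequality of Bennett--Carbery--Wright \cite{BCW} and Bejenaru--Herr--Tataru \cite{BHT}. For periodicity in the transverse variable see \cite{MP}.

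Much less is known when $x$ is periodic, because the smoothing effect in the direction of propagation is lost. On $\T^2$, Linares--Panthee--Robert--Tzvetkov \cite{LPRT} proved local well-posedness for $s>\frac53$. Schippa \cite{Sc} obtained $s>\frac32$ on $\T^2$ and $s>2$ on $\T^3$. The closest earlier work is that of Kinoshita--Schippa \cite{KS}, who reached $s>1$ on $\T^2$ with a periodic Loomis--Whitney inequality. We do not know of an earlier well-posedness result for \eqref{eq:ZK} below the energy space, with or without the condition on the mean. Our main result reaches the level of the mass.

\begin{theorem}
\label{thm:GWP}
Let $s\geq0$. For every $u_0\in\cH^s$ there is a solution $u\in C(\R;\cH^s)$ to \eqref{eq:ZK}, and its mass is constant. For every $T>0$ the map $u_0\mapsto u$ is continuous from $\cH^s$ to $C([-T,T];\cH^s)$. On each compact interval $I\ni0$ the solution belongs to, and is unique in, the space $L^\infty(I;\cH^0)\cap X^{-\alpha,b}(I)$ defined in Section \ref{section:Spaces}.
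\end{theorem}

The proof needs the condition on the mean. A nonzero mean $w(y)$ acts on the Fourier mode $\xi$ as the large potential $\xi w$, which our estimates do not control. We do not settle the $L^2$ problem for such data.

The main difficulty is the sum over the discrete frequencies. For fixed $x$-frequencies the nonlinearity couples three Schr\"odinger waves on $\R^2$. Such interactions can be estimated through angular decomposition and transversality, as in the work of Bejenaru--Herr--Holmer--Tataru \cite{BHHT}. Adding up the resulting bounds by the Cauchy--Schwarz inequality falls short of $L^2$ by a quarter of a derivative. We observe that transversality is poor only if a certain quartic polynomial is small at the $x$-frequency of one of the waves. The resonance relation bounds its leading coefficient from below, and one of its roots is far from the relevant frequencies. Hence few integers contribute.

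The resulting estimate is borderline in the largest modulation. We therefore control the solution by its mass together with a Fourier restriction norm \cite{Bo} of slightly negative regularity, following the scheme of Molinet--Vento \cite{MV}. This has the same effect as the frequency-dependent time localization of Koch--Tzvetkov \cite{KT} and Ionescu--Kenig--Tataru \cite{IKT}. As in those works, differences are measured in a weaker norm. The use of slowly growing weights to recover continuity is also taken from \cite{KT}.

The energy estimates gain a power of the frequency, which limits the transfer of mass to high $x$-frequencies. Write $\|f\|_{H^{s,0}}=\||D_x|^sf\|_{L^2}$.

\begin{theorem}
\label{thm:Growth}
Let $s\geq1$ and $u_0\in\cH^0\cap H^{s,0}$. The solution from Theorem \ref{thm:GWP} satisfies
\begin{equation*}
\|u(t)\|_{H^{s,0}}\leq C(s,\|u_0\|_{L^2})\,(1+|t|)^{20s}\,\|u_0\|_{H^{s,0}},\qquad t\in\R.
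\end{equation*}
\end{theorem}

We have not tried to optimize the exponent.

\medskip

\emph{Outline of the paper.} Section \ref{section:Spaces} sets up the function spaces and discusses the critical resonance. Section \ref{section:Strichartz} collects the consequences of the linear Strichartz estimate. The trilinear estimate, which is the core of the argument, is proved in Section \ref{section:Trilinear}. It yields the bilinear estimates of Section \ref{section:Bilinear} and the energy estimates of Section \ref{section:Energy}. Theorems \ref{thm:GWP} and \ref{thm:Growth} are proved in Sections \ref{section:Conclusion} and \ref{section:Growth}.

\medskip

\textbf{Basic notation:}
\begin{itemize}
\item The variables dual to $(t,x,y)$ are $(\tau,\xi,\eta)$, and $k=(\xi,\eta)$. Integrals and measures in $\xi$ refer to counting measure.
\item For $v,w\in\R^2$ we put $v\wedge w=\det(v,w)$.
\item $N_i,L_i\in\{1,2,4,\dots\}$. Given three of each, we set $N=\max N_i$ and $K=\min N_i$, and $L_{\min}\leq L_{\med}\leq L_{\max}$ are the $L_i$ in increasing order.
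\item $A\lesssim B$ stands for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$.
\item $L^\infty_T$ and $C_T$ refer to the time interval $[0,T]$.
\end{itemize}

\section{Notation and function spaces}
\label{section:Spaces}

\subsection{Dyadic decompositions}

All function spaces below consist of functions with zero mean in $x$, so $|\xi|\geq1$. We may thus use $\||k|^s\hat f\|_{L^2}$ as the norm of $H^s$. The linear group $S(t)$ has symbol $e^{it\omega(k)}$, where
\begin{equation*}
\omega(k)=\xi|k|^2=\xi(\xi^2+|\eta|^2).
\end{equation*}
We set
\begin{equation*}
D_{N_1,L_1}=\{(\tau,k):N_1\leq|\xi|<2N_1,\ L_1\leq\langle\tau-\omega(k)\rangle<2L_1\}
\end{equation*}
and $\hat u_{N_1,L_1}=1_{D_{N_1,L_1}}\hat u$, with $\hat u=\mathcal Fu$ the space-time Fourier transform. The symbol $\int_\Gamma$ denotes integration over $k_1+k_2+k_3=0$. The symbol $\int_*$ denotes integration over $k_1+k_2+k_3=0$ and $\tau_1+\tau_2+\tau_3=0$. The $i$-th factor of an integrand is evaluated at the $i$-th variable. If $N_i\leq|\xi_i|<2N_i$ and $\sum\xi_i=0$, then two of the $N_i$ are at least $N/4$.

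\subsection{Function spaces}

Fix
\begin{equation*}
\alpha=10^{-2},\quad\theta=10^{-4},\quad\delta=\frac\theta4,\quad b=\frac12+\delta,\quad b'=\frac12-2\delta.
\end{equation*}
We define
\begin{equation*}
\|u\|_{X^{s,\beta}}=\||\xi|^s\langle\tau-\omega(k)\rangle^\beta\hat u\|_{L^2},\qquad
\|u\|_{Z^s}=\|u\|_{X^{s,0}}+\|u\|_{X^{s-\alpha,b}},
\end{equation*}
and write $X^{s,\beta}(I)$ for the space of restrictions to a time interval $I$. Since $\|\hat u_{N_1,L_1}\|_2\lesssim N_1^{-s}\min(1,N_1^\alpha L_1^{-b})\|u\|_{Z^s}$, we have
\begin{equation}
\label{eq:Interpolation}
\sum_{L_1}L_1^\beta\|\hat u_{N_1,L_1}\|_2\lesssim_\beta N_1^{-s+\alpha\beta/b}\|u\|_{Z^s},\qquad0<\beta<b.
\end{equation}

Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,1]$. For $0\leq T\leq1$ we extend a function given on $[0,T]$ by the linear flow:
\begin{equation*}
E_Tu(t)=\psi(t)S(t-t_*)u(t_*),\qquad t_*=\min(\max(t,0),T).
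\end{equation*}
We put $\|u\|_{Z^s(T)}=\|E_Tu\|_{Z^s}$.

\begin{lemma}
\label{lem:Linear}
Uniformly in $0\leq T\leq1$,
\begin{equation}
\label{eq:Cutoff}
\|1_{[0,T]}u\|_{X^{s,b'}}\lesssim T^\delta\|u\|_{X^{s,b}},\qquad
\|E_Tu\|_{X^{s,b}}\lesssim\|u\|_{X^{s,b}}.
\end{equation}
If $u(t)=S(t)u(0)+\int_0^tS(t-t')F(t')dt'$ on $[0,T]$, then
\begin{equation}
\label{eq:Duhamel}
\|u\|_{Z^s(T)}\lesssim\sup_{0\leq t\leq T}\|u(t)\|_{H^{s,0}}+T^\delta\|F\|_{X^{s-\alpha,-b'}}.
\end{equation}
\end{lemma}

\begin{proof}
Conjugation with $S(t)$ reduces the claims to two standard inequalities for Hilbert space valued functions of $t$ (see \cite[Section 2.6]{Ta}):
\begin{equation*}
\|1_{[0,T]}g\|_{H^{\beta'}}\lesssim T^{\beta-\beta'}\|g\|_{H^\beta},\qquad
\Big\|\psi\int_0^tg\Big\|_{H^b}\lesssim\|g\|_{H^{b-1}},
\end{equation*}
where $-\frac12<\beta'\leq\beta<\frac12$. The first, with $(\beta',\beta)=(b',1-b)$, gives the first bound in \eqref{eq:Cutoff}. For the other bounds write $g(t_*)=g(0)+\int_0^t1_{[0,T]}g'$, and take $\beta'=b-1$ with $\beta=b-1$ or $\beta=-b'$. The $X^{s,0}$ part of \eqref{eq:Duhamel} holds because $S(t)$ is unitary.
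\end{proof}

\subsection{Resonances and the choice of norms}

For $k_1+k_2+k_3=0$ the resonance function is
\begin{equation*}
\Omega=\sum_{i=1}^3\omega(k_i)=3\xi_1\xi_2\xi_3+\sum_{i=1}^3\xi_i|\eta_i|^2.
\end{equation*}
In $\int_*$ the modulations $\tau_i-\omega(k_i)$ add up to $-\Omega$. Hence $|\Omega|\lesssim L_{\max}$ for functions supported in $D_{N_i,L_i}$.

The following example is only for orientation. Take $(\xi_1,\xi_2,\xi_3)=(1,N,-N-1)$, $\eta_1=-\eta_2=(\sqrt{3N},0)$ and $\eta_3=0$. Then $\Omega=0$, and $\Omega$ stays bounded when the $\eta_i$ vary in rectangles of size $N^{-3/2}\times N^{-1/2}$. These have area $N^{-2}$, so an $L^2$-based trilinear estimate can gain at most $N^{-1}$. That is exactly the cost of the derivative in \eqref{eq:ZK}.

We obtain this gain with the factor $(L_{\min}L_{\med})^{7/16}L_{\max}^{1/2}$. Lowering the last exponent costs a small power of $N$. By \eqref{eq:Interpolation}, the norm $Z^s$ converts the slack in the other two exponents into a larger gain.

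\section{Linear Strichartz estimates}
\label{section:Strichartz}

Write $u=\sum_\xi u_\xi(t,y)e^{ix\xi}$. On the mode $\xi$ the group $S(t)$ is, up to a phase, the Schr\"odinger group on $\R^2$ at time $\xi t$. We use the classical bound $\|e^{it\Delta}f\|_{L^4(\R\times\R^2)}\lesssim\|f\|_2$ \cite[Theorem 2.3]{Ta}. Superposing modulated free waves, we find
\begin{equation}
\label{eq:L4}
\|u_\xi\|_{L^4_{t,y}}\lesssim N_1^{-1/4}L_1^{1/2}\|u_\xi\|_{L^2_{t,y}}\quad\text{if }\operatorname{supp}\hat u\subseteq D_{N_1,L_1}.
\end{equation}

\begin{lemma}
\label{lem:Strichartz}
If $f_i\geq0$ is supported in $D_{N_i,L_i}$, then
\begin{equation*}
\int_*f_1f_2f_3\lesssim(K/N)^{1/4}(L_{\min}L_{\med})^{1/2}\prod_{i=1}^3\|f_i\|_2.
\end{equation*}
\end{lemma}

\begin{proof}
Fix the $\xi_i$ and pass to the variables $(t,y)$. Put the factor of largest modulation in $L^2$ and the other two in $L^4$. By \eqref{eq:L4} this gives the constant $(NK)^{-1/4}(L_{\min}L_{\med})^{1/2}$. The sum over the $\xi_i$ costs $K^{1/2}$ by Cauchy--Schwarz.
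\end{proof}

\begin{remark}
\label{rem:Modes}
By \eqref{eq:L4}, $\sum_\xi\|u_\xi\|_{L^4_{t,y}}^2\lesssim\|u\|_{X^{-\alpha,b}}^2$. Thus every Fourier mode of a product of two functions in $X^{-\alpha,b}$ lies in $L^2_{t,y}$. For solutions in this class, Duhamel's formula and the $L^2$ energy identity therefore hold mode by mode.
\end{remark}

\section{Trilinear convolution estimates}
\label{section:Trilinear}

We now estimate the almost resonant interactions. The first statement involves the spatial frequencies only.

\begin{proposition}
\label{prop:Trilinear}
There is $c_0>0$ with the following property. Let $g_i\geq0$ be functions on $\Z\times\R^2$ supported in $N_i\leq|\xi|<2N_i$. If $\sigma\in\R$, $L\geq1$ and $|\sigma|+L\leq c_0N^2K$, then
\begin{equation}
\label{eq:Trilinear}
\int_\Gamma1_{\{|\Omega+\sigma|\leq L\}}\,g_1g_2g_3\lesssim N^{-1}K^{-1/8}L^{7/8}\prod_{i=1}^3\|g_i\|_2.
\end{equation}
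\end{proposition}

\subsection{Geometry of resonant triples}

By symmetry we may assume $N_1=K$, so that $|\xi_2|,|\xi_3|\in[N/4,2N)$. The indices $2$ and $3$ can still be exchanged, so it suffices to integrate over $|\eta_2|\leq|\eta_3|$. We write $r=|\eta_3|$ and note that $|\eta_1|\leq2r$. Define
\begin{equation}
\label{eq:Phi}
\begin{split}
\Phi(k,k_3)&=\omega(k+k_3)-\omega(k)-\omega(k_3)\\
&=3\xi\xi_3(\xi+\xi_3)+\xi_3|\eta|^2+\xi|\eta_3|^2+2(\xi+\xi_3)\,\eta\cdot\eta_3.
\end{split}
\end{equation}
If $k_1+k_2+k_3=0$, then $\Phi(k_1,k_3)=\Phi(k_2,k_3)=-\Omega$.

\begin{lemma}
\label{lem:Geometry}
Consider a triple as above with $|\Omega|\leq c_0N^2K$, and set $w=\xi_3\eta_1-\xi_1\eta_3$. If $c_0$ is small, then
\begin{equation*}
r|w|\gtrsim K(N^2+r^2),\qquad r^2\gtrsim NK.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta_1^0=\xi_1\eta_3/\xi_3$. Then $|\eta_1^0|\lesssim r$ and $\eta_1-\eta_1^0=w/\xi_3$. By \eqref{eq:Phi},
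\begin{equation*}
\Phi((\xi_1,\eta_1^0),k_3)=3\xi_1\xi_3(\xi_1+\xi_3)\Big(1+\frac{r^2}{\xi_3^2}\Big),
\end{equation*}
which has size $K(N^2+r^2)$. Replacing $\eta_1^0$ by $\eta_1$ changes $\Phi$ by $O(r|w|)$. This proves the first claim. The second follows from it, since $|w|\lesssim Nr$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Trilinear}}

We choose a small absolute constant $c$, and then $c_0\ll c^2$. Whenever the smallness of $c$ is used, the accompanying implicit constants do not depend on $c$ or $c_0$.

\smallskip

\emph{Step 1: Decomposition.} For fixed $k_3$ with $r>0$, let $e=\eta_3/r$ and complete it to a positively oriented orthonormal basis $(e,e^\perp)$. Write $\eta_1=pe+he^\perp$, and put
\begin{equation*}
H_0=(L/N)^{1/2}.
\end{equation*}
We divide the domain of integration into pieces by prescribing
\begin{itemize}
\item an interval of length $cK$ for $\xi_1$,
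\item an interval of length $c$ for $p/r\in[-2,2]$,
\item either $|h|\leq H_0$ (an \emph{inner} piece, for which we set $H=H_0$), or the sign of $h$ and $H<|h|\leq(1+c)H$ with $H=(1+c)^jH_0$, $j\geq0$ (an \emph{outer} piece).
\end{itemize}
Each value of $H$ occurs for $O_c(1)$ pieces.

Fix a piece, and let $R(k_3)$ be the set of $k_1$ for which $(k_1,-k_1-k_3,k_3)$ belongs to it. Lemma \ref{lem:Geometry} gives $H_0\lesssim c_0^{1/2}r$. Hence any $k_1,k_1'\in R(k_3)$ satisfy
\begin{equation}
\label{eq:Close}
|\xi_1-\xi_1'|\leq cK,\qquad|\eta_1-\eta_1'|\leq3cr.
\end{equation}

\smallskip

\emph{Step 2: Reduction to a measure estimate.} We apply Cauchy--Schwarz twice, as in the classical proof of the Loomis--Whitney inequality. The square of the contribution of the piece to \eqref{eq:Trilinear} is at most
\begin{equation*}
\begin{split}
&\|g_3\|_2^2\int\Big(\int_{R(k_3)}g_1(k_1)^2dk_1\Big)\Big(\int_{R(k_3)}g_2(-k_1'-k_3)^2dk_1'\Big)dk_3\\
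&\qquad=\|g_3\|_2^2\iint g_1(k_1)^2g_2(k_2)^2\,|\cA(k_1,k_2)|\,dk_1dk_2,
\end{split}
\end{equation*}
where
\begin{equation*}
\cA(k_1,k_2)=\{k_3:\ k_1\in R(k_3)\text{ and }k_1':=-k_2-k_3\in R(k_3)\}.
\end{equation*}
We shall prove
\begin{equation}
\label{eq:Measure}
|\cA(k_1,k_2)|\lesssim\frac{L^2}{N^2}(KNH^2)^{-1/4}.
\end{equation}
Since $NH_0^2=L$, taking square roots and summing over $H\geq H_0$ then gives \eqref{eq:Trilinear}.

From now on $k_1,k_2$ are fixed and $\cA=\cA(k_1,k_2)$ is nonempty. Note that $k_1+k_2+k_3=k_1-k_1'$ need no longer vanish. Set
\begin{equation*}
M=|\eta_1+\eta_2|,\qquad e_*=-\frac{\eta_1+\eta_2}M,\qquad B=|\xi_2\eta_1-\xi_1\eta_2|.
\end{equation*}
Let $k_3\in\cA$. By \eqref{eq:Close} we have $r\sim M$, $|e-e_*|\lesssim c$ and $|\eta_1|,|\eta_2|\lesssim M$. Moreover,
\begin{equation*}
\xi_2\eta_1-\xi_1\eta_2=-w+(\xi_1-\xi_1')\eta_1+\xi_1(\eta_1'-\eta_1)=-w+O(cKr).
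\end{equation*}
Thus Lemma \ref{lem:Geometry}, applied to $(k_1,-k_1-k_3,k_3)$, yields
\begin{equation}
\label{eq:B}
MB\gtrsim K(N^2+M^2),\qquad M^2\gtrsim NK.
\end{equation}
In particular $B\gtrsim K(N+M)$. Finally, the definition of $\cA$ implies
\begin{equation}
\label{eq:TwoAnnuli}
|\Phi_i-\sigma|\leq L,\qquad\Phi_i:=\Phi(k_i,k_3),\quad i=1,2.
\end{equation}

\smallskip

\emph{Step 3: The area of a slice.} We claim that for every $\xi_3$
\begin{equation}
\label{eq:Slice}
|\{\eta_3:(\xi_3,\eta_3)\in\cA\}|\lesssim\frac{L^2}{N^2MH}.
\end{equation}
Let
\begin{equation*}
v_i=\tfrac12\nabla_{\eta_3}\Phi_i=\xi_i\eta_3+(\xi_i+\xi_3)\eta_i,\qquad i=1,2,
\end{equation*}
so that $|v_i|\lesssim NM$ on $\cA$. In the basis $(e,e^\perp)$ we have $\eta_1=(p,h)$, $\eta_1'=(p',h')$ and $\eta_2=(-r-p',-h')$. Therefore
\begin{equation*}
v_1=\big(\xi_1r+(\xi_1+\xi_3)p,\ (\xi_1+\xi_3)h\big),\qquad v_2=\big(-\xi_3r+\xi_1'p',\ \xi_1'h'\big).
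\end{equation*}
Consider
\begin{equation*}
J:=\xi_1\,v_1\cdot e-(\xi_1+\xi_3)\,v_2\cdot e=(\xi_1^2+\xi_1\xi_3+\xi_3^2)r+(\xi_1+\xi_3)(\xi_1p-\xi_1'p').
\end{equation*}
The last term is $O(cN^2r)$, so $J\sim N^2M$. We also have
\begin{equation}
\label{eq:Wedge}
v_1\wedge v_2=hJ+(v_1\cdot e)(\xi_1'h'-\xi_1h).
\end{equation}
For both kinds of pieces it follows that
\begin{equation}
\label{eq:WedgeUpper}
|v_1\wedge v_2|\lesssim N^2MH,\qquad|\eta_1\wedge\eta_2|=|h(r+p')-ph'|\lesssim MH.
\end{equation}

\emph{Outer pieces.} Here $|h-h'|\leq cH$, so \eqref{eq:Wedge} gives $|v_1\wedge v_2|\sim N^2MH$. Up to a factor $4$, this is the Jacobian of $\eta_3\mapsto(\Phi_1,\Phi_2)$. The level sets of $\Phi_1$ and $\Phi_2$ through a point of the slice are circles which cross transversally. Hence the map is at most two-to-one on the slice, and \eqref{eq:Slice} follows from \eqref{eq:TwoAnnuli} by a change of variables.

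\emph{Inner pieces.} Here $|e_*\wedge\eta_3|=r|h-h'|/M\lesssim H_0$, so the slice lies in a strip of width $O(H_0)$ parallel to $e_*$. From $J\sim N^2M$ and $|e-e_*|\lesssim c$ we get $\max_i|v_i\cdot e_*|\gtrsim NM$. On a line parallel to $e_*$ each $\Phi_i$ is a quadratic polynomial. The part of the line on which $|\Phi_i-\sigma|\leq L$ and $|v_i\cdot e_*|\gtrsim NM$ therefore has length $O(L/(NM))$. The slice has area $O(H_0L/(NM))$, which is \eqref{eq:Slice} because $L=NH_0^2$.

\smallskip

\emph{Step 4: The number of slices.} Let $\nu$ be the number of integers $\xi_3$ for which the slice is nonempty. By \eqref{eq:Slice}, the bound \eqref{eq:Measure} follows from
\begin{equation}
\label{eq:Count}
\frac\nu{MH}\lesssim(KNH^2)^{-1/4}.
\end{equation}
Since $|\xi_2+\xi_3|=|\xi_1'|<2K$, we always have $\nu\lesssim K$.

\emph{Case $MH\geq cB$.} By \eqref{eq:B} and $K\leq N$,
\begin{equation*}
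\Big(\frac\nu{MH}\Big)^2\lesssim_c\frac{K^2}{MHB}\lesssim\frac K{N^2H}\leq(KNH^2)^{-1/2}.
\end{equation*}

\emph{Case $MH<cB$.} We eliminate $\eta_3$ from the Gram matrix of $v_1,v_2$. For a variable $z$ put $\pi_i(z)=3\xi_iz(\xi_i+z)+z|\eta_i|^2$. By \eqref{eq:Phi},
\begin{equation*}
\xi_i|\eta_3|^2+2(\xi_i+\xi_3)\,\eta_i\cdot\eta_3=\Phi_i-\pi_i(\xi_3).
\end{equation*}
Consequently, for $i,j\in\{1,2\}$,
\begin{equation*}
v_i\cdot v_j=\frac{\xi_j}2\big(\Phi_i-\pi_i(\xi_3)\big)+\frac{\xi_i}2\big(\Phi_j-\pi_j(\xi_3)\big)+(\xi_i+\xi_3)(\xi_j+\xi_3)\,\eta_i\cdot\eta_j.
\end{equation*}
Define the polynomials
\begin{equation*}
G_{ij}(z)=\frac{\xi_j}2\big(\sigma-\pi_i(z)\big)+\frac{\xi_i}2\big(\sigma-\pi_j(z)\big)+(\xi_i+z)(\xi_j+z)\,\eta_i\cdot\eta_j
\end{equation*}
and $P(z)=\det(G_{ij}(z))$. They depend only on $k_1,k_2,\sigma$.

For $k_3\in\cA$, \eqref{eq:TwoAnnuli} gives $G_{ij}(\xi_3)=v_i\cdot v_j+O(NL)$. Using \eqref{eq:WedgeUpper}, $L\leq NH^2$ and $L\lesssim NM^2$, we conclude that
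\begin{equation}
\label{eq:PSmall}
|P(\xi_3)|\lesssim(v_1\wedge v_2)^2+N^3M^2L+N^2L^2\lesssim N^4M^2H^2.
\end{equation}

The coefficient of $z^2$ in $G_{ij}$ is $\eta_i\cdot\eta_j-3\xi_i\xi_j$. Hence the coefficient of $z^4$ in $P$ is
\begin{equation*}
(|\eta_1|^2-3\xi_1^2)(|\eta_2|^2-3\xi_2^2)-(\eta_1\cdot\eta_2-3\xi_1\xi_2)^2=(\eta_1\wedge\eta_2)^2-3B^2.
\end{equation*}
By \eqref{eq:WedgeUpper} and $MH<cB$, its modulus is at least $B^2$. Next, $G_{ij}(0)=\frac\sigma2(\xi_i+\xi_j)+\xi_i\xi_j\,\eta_i\cdot\eta_j$. Therefore
\begin{equation*}
|P(0)|\lesssim K^2N^2(\eta_1\wedge\eta_2)^2+|\sigma|KN^2M^2+\sigma^2N^2\lesssim(c^2+c_0)N^4B^2,
\end{equation*}
where we used $|\sigma|\leq c_0N^2K$ and $B\gtrsim K(N+M)$.

The product of the four complex roots $z_0,\dots,z_3$ of $P$ is thus $O(c^2N^4)$. One of them, say $z_0$, has modulus at most $N/8$. As $|\xi_3|\geq N/4$, \eqref{eq:PSmall} implies
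\begin{equation*}
\prod_{l=1}^3|\xi_3-z_l|\lesssim Y:=\frac{N^3M^2H^2}{B^2}.
\end{equation*}
So $\xi_3$ is within $O(Y^{1/3})$ of one of three points, and
\begin{equation*}
\nu\lesssim1+\min(K,Y^{1/3})\leq1+(KY)^{1/4}.
\end{equation*}
With \eqref{eq:B} we arrive at
\begin{equation*}
\frac\nu{MH}\lesssim\frac1{MH}+\Big(\frac{KN^3}{H^2M^2B^2}\Big)^{1/4}\lesssim(KNH^2)^{-1/2}+(KNH^2)^{-1/4}.
\end{equation*}
Since $KNH^2\geq KL\geq1$, this proves \eqref{eq:Count} and the proposition. \qed

\subsection{The estimate in space-time}

\begin{corollary}
\label{cor:Trilinear}
Let $0\leq\vartheta\leq\frac14$. If $f_i\geq0$ is supported in $D_{N_i,L_i}$, then
\begin{equation*}
\int_*f_1f_2f_3\lesssim N^{-1+3\vartheta}K^{-1/8}(L_{\min}L_{\med})^{7/16}L_{\max}^{\frac12-\vartheta}\prod_{i=1}^3\|f_i\|_2.
\end{equation*}
\end{corollary}

\begin{proof}
Relabel so that $L_1\leq L_2\leq L_3$.

\emph{Resonant case: $7L_3\leq c_0N^2K$.} Split $f_3$ into $O(L_3/L_2)$ parts by restricting its modulation to intervals of length $L_2$. If $\sigma$ is the center of such an interval, then $|\Omega+\sigma|\leq5L_2$ on the support of the integrand. For fixed $k_i$, Young's inequality bounds the integral in the $\tau_i$ by $CL_1^{1/2}$ times the product of the three $L^2_\tau$ norms. We apply Proposition \ref{prop:Trilinear} to these norms and sum over the parts by Cauchy--Schwarz. The resulting constant is
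\begin{equation*}
L_1^{1/2}(L_3/L_2)^{1/2}N^{-1}K^{-1/8}L_2^{7/8}\leq N^{-1}K^{-1/8}(L_1L_2)^{7/16}L_3^{1/2}.
\end{equation*}
It remains to note that $L_3\lesssim N^3$.

\emph{Non-resonant case: $7L_3>c_0N^2K$.} We use Lemma \ref{lem:Strichartz} together with
\begin{equation*}
(L_1L_2)^{1/16}\leq L_3^{1/8}\lesssim L_3^{\frac12-\vartheta}(N^2K)^{-\frac38+\vartheta}.\qedhere
\end{equation*}
\end{proof}

\section{Bilinear estimates}
\label{section:Bilinear}

The next estimate is applied to solutions with $s=0$ and to their differences with $s=-\frac12$.

\begin{proposition}
\label{prop:Bilinear}
For $s\in\{0,-\frac12\}$ and $u,v\in Z^0$,
\begin{equation*}
\|\partial_x(uv)\|_{X^{s-\alpha,-b'}}\lesssim\|u\|_{Z^0}\|v\|_{Z^s}.
\end{equation*}
\end{proposition}

\begin{proof}
Normalize $\|u\|_{Z^0}=\|v\|_{Z^s}=1$. By duality we have to bound
\begin{equation*}
\sum_{N_1,N_2,N_3}N_3^{1+s-\alpha}\sum_{L_1,L_2,L_3}\int_*|\hat u_{N_1,L_1}||\hat v_{N_2,L_2}||\hat g_{N_3,L_3}|
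\end{equation*}
for $\|g\|_{X^{0,b'}}=1$. Put $\alpha'=\alpha/(2b)<\alpha$. We claim that the inner sum is
\begin{equation}
\label{eq:InnerSum}
\lesssim N^{-1}K^{-1/8}N_2^{-s}(N_1N_2)^{\alpha'}.
\end{equation}

\emph{Case $L_3<L_{\max}$.} Use Corollary \ref{cor:Trilinear} with $\vartheta=0$. The exponent of $L_3$ is $\frac7{16}<b'$. The exponents of $L_1$ and $L_2$ are at most $\frac12$, so \eqref{eq:InnerSum} follows from \eqref{eq:Interpolation}.

\emph{Case $L_3=L_{\max}$.} Take $\vartheta=\theta$. The exponent of $L_3$ is $\frac12-\theta<b'$. By \eqref{eq:Interpolation} with $\beta=\frac7{16}$, we obtain \eqref{eq:InnerSum} with $N^{3\theta}(N_1N_2)^{7\alpha/8}$ as the last factor. This suffices, since $N\lesssim N_1N_2$ and $3\theta+\frac78\alpha<\alpha'$.

\smallskip

Now multiply \eqref{eq:InnerSum} by $N_3^{1+s-\alpha}$. If $N_3\sim N$, then $N_1N_2\sim NK$ and $(N_3/N_2)^s\lesssim1$, so the result is $O(N^{\alpha'-\alpha})$. If $N_3\ll N$, then $N_3=K$ and the result is
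\begin{equation*}
\lesssim K^{\frac78+s-\alpha}N^{-1-s+2\alpha'}\leq N^{-\frac18+\alpha}.
\end{equation*}
In both cases a negative power of $N$ remains, so the sum over the $N_i$ converges.
\end{proof}

\section{Energy estimates}
\label{section:Energy}

For $n\in\N\cup\{\infty\}$ let $\Pi_n$ be the Fourier projection to $1\leq|\xi|\leq n$. In this section we study real-valued solutions of
\begin{equation}
\label{eq:Truncated}
\partial_tu+\partial_x\Delta u=\tfrac12\Pi_n\partial_x(u^2),\qquad u=\Pi_nu,
\end{equation}
on $[0,T]$, $T\leq1$, with $\|u\|_{Z^0(T)}<\infty$. The case $n=\infty$ is \eqref{eq:ZK}. For a symbol $m=m(k_1,k_2,k_3)$ and $0\leq t\leq T$ put
\begin{equation*}
I_m(u_1,u_2,u_3)=\int_*|m|\prod_{i=1}^3|\mathcal F(1_{[0,t]}u_i)|.
\end{equation*}
We write $\xi_{\max}$ and $\xi_{\min}$ for the largest and the smallest of the $|\xi_i|$.

\begin{lemma}
\label{lem:Energy}
If $|m|\lesssim m_0:=\xi_{\max}^{3/10}(\xi_{\max}^2\xi_{\min}+|\Omega|)^{1/4}$, then
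\begin{equation*}
I_m(u_1,u_2,u_3)\lesssim T^\delta\prod_{i=1}^3\|u_i\|_{Z^0(T)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f_i$ be the restriction of $|\mathcal F(1_{[0,t]}u_i)|$ to $D_{N_i,L_i}$. We first show that
\begin{equation}
\label{eq:EnergyBlock}
\int_*m_0f_1f_2f_3\lesssim N^{-1/16}\prod_{i=1}^3L_i^{\frac12-\theta}\|f_i\|_2.
\end{equation}
If $L_{\max}\leq N^2K$, then $m_0\lesssim N^{4/5}K^{1/4}$. Corollary \ref{cor:Trilinear} with $\vartheta=\theta$ gives the factor $N^{-\frac15+3\theta}K^{1/8}\leq N^{-1/16}$. Otherwise $m_0\lesssim N^{3/10}L_{\max}^{1/4}$, and Lemma \ref{lem:Strichartz} gives the factor $N^{1/20}K^{1/4}L_{\max}^{-\frac14+3\theta}\leq N^{-1/16}$.

Since $\frac12-\theta<b'$ and $3\alpha<\frac1{16}$, summing \eqref{eq:EnergyBlock} bounds $I_m$ by $C\prod\|1_{[0,t]}u_i\|_{X^{-\alpha,b'}}$. We conclude by applying \eqref{eq:Cutoff} to $E_Tu_i$.
\end{proof}

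\subsection{Weighted estimates for solutions}

Let $\mu:[1,\infty)\to[1,\infty)$ be locally Lipschitz with $0\leq\rho\mu'(\rho)\leq\kappa\mu(\rho)$ almost everywhere. We call the weights $a(k)=\mu(|k|^2)$ and $a(k)=\mu(\xi^2)$ \emph{$\kappa$-admissible}. We denote by $W$ the Fourier multiplier with symbol $a^{1/2}$.

\begin{proposition}
\label{prop:Weighted}
Let $u$ solve \eqref{eq:Truncated} with $n<\infty$, and let $a$ be bounded and $\kappa$-admissible. Then for $0\leq t\leq T$
\begin{equation*}
\|Wu(t)\|_2^2\leq\|Wu(0)\|_2^2+C_\kappa T^\delta\|u\|_{Z^0(T)}\|Wu\|_{Z^0(T)}^2.
\end{equation*}
\end{proposition}

\begin{proof}
By Remark \ref{rem:Modes}, $\frac d{dt}\|Wu\|_2^2=-\int u^2\,\partial_xW^2u\,dxdy$. We integrate in time, use Plancherel's theorem and symmetrize. This gives
\begin{equation}
\label{eq:Symmetrized}
\big|\|Wu(t)\|_2^2-\|Wu(0)\|_2^2\big|\lesssim I_m(u,u,u),\qquad m=\sum_{i=1}^3\xi_ia(k_i).
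\end{equation}

Write $a(k_i)=\mu(\rho_i)$ and $\rho=\max\rho_i$. For both types of weights we have $\rho\geq\xi_{\max}^2$, the two largest $\rho_i$ are comparable, and $|\sum\xi_i\rho_i|\lesssim\xi_{\max}^2\xi_{\min}+|\Omega|$. Suppose $|\xi_1|=\xi_{\min}$. Then
\begin{equation*}
\begin{split}
m&=\xi_1\big(\mu(\rho_1)-\mu(\rho_3)\big)+\xi_2\big(\mu(\rho_2)-\mu(\rho_3)\big),\\
\sum\xi_i\rho_i&=\xi_1(\rho_1-\rho_3)+\xi_2(\rho_2-\rho_3).
\end{split}
\end{equation*}
As $\max(\rho_2,\rho_3)\sim\rho$, we have $|\mu(\rho_2)-\mu(\rho_3)|\lesssim_\kappa\mu(\rho)|\rho_2-\rho_3|/\rho$. Together with the trivial bound for $m$, this yields
\begin{equation*}
|m|\lesssim_\kappa\mu(\rho)\min\big(\xi_{\max},\ \xi_{\min}+\xi_{\max}^{-2}|\Omega|\big)\lesssim_\kappa m_0\sum_{i<j}a(k_i)^{1/2}a(k_j)^{1/2}.
\end{equation*}
In the last step we used $\min(A_1,A_2)\leq A_1^{3/4}A_2^{1/4}$. The claim follows from Lemma \ref{lem:Energy}.
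\end{proof}

\subsection{Estimates for differences}

\begin{proposition}
\label{prop:Differences}
For every $A\geq1$ there is $T_1(A)>0$ with the following property. Let $T\leq T_1(A)$ and $n\leq n'\leq\infty$. Let $u$ and $u'$ solve \eqref{eq:Truncated} with parameters $n$ and $n'$, and suppose that their $Z^0(T)$ norms are at most $A$. Then $v=u'-u$ satisfies
\begin{equation*}
\|v\|_{L^\infty_TH^{-1/2,0}}+\|v\|_{Z^{-1/2}(T)}\lesssim\|v(0)\|_{H^{-1/2,0}}+A^2n^{-3/8}.
\end{equation*}
\end{proposition}

\begin{proof}
The difference solves
\begin{equation*}
\partial_tv+\partial_x\Delta v=\tfrac12\Pi_{n'}\partial_x\big((u+u')v\big)+\tfrac12(\Pi_{n'}-\Pi_n)\partial_x(u^2),\qquad v=\Pi_{n'}v.
\end{equation*}
The quantity $V=\|v\|_{Z^{-1/2}(T)}$ is finite. By \eqref{eq:Duhamel} and Proposition \ref{prop:Bilinear},
\begin{equation}
\label{eq:DiffI}
V\lesssim\|v\|_{L^\infty_TH^{-1/2,0}}+T^\delta AV+n^{-1/2}A^2.
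\end{equation}

Next we pair the equation with $|D_x|^{-1}v$, mode by mode. The sum over the modes converges absolutely by Lemma \ref{lem:Energy} with $m=1$. After symmetrizing in the two copies of $v$ we obtain
\begin{equation*}
\|v(t)\|^2_{H^{-1/2,0}}-\|v(0)\|^2_{H^{-1/2,0}}\lesssim I_{m_1}(v,v,u+u')+I_{m_2}(v,u,u),
\end{equation*}
where $m_1=\sgn\xi_1+\sgn\xi_2$ and $m_2=1_{\{|\xi_1|>n\}}$. If $m_1\neq0$, then $|\xi_3|=\xi_{\max}$, and so $|\xi_1\xi_2|^{1/2}\leq(\xi_{\max}\xi_{\min})^{1/2}\leq m_0$. Also $m_2\leq n^{-3/4}m_0$. Lemma \ref{lem:Energy} now gives
\begin{equation}
\label{eq:DiffII}
\|v\|^2_{L^\infty_TH^{-1/2,0}}\lesssim\|v(0)\|^2_{H^{-1/2,0}}+T^\delta AV^2+n^{-3/4}A^3.
\end{equation}
When $T^\delta A$ is small, \eqref{eq:DiffI} and \eqref{eq:DiffII} imply the claim.
\end{proof}

\section{Conclusion of global well-posedness}
\label{section:Conclusion}

We now assemble the proof of Theorem \ref{thm:GWP}. The equation is invariant under $(t,x)\mapsto(-t,-x)$, so we consider positive times only. Fix $s\geq0$ and $R\geq1$, and let $u_0\in\cH^s$ with $\|u_0\|_2\leq R$.

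\subsection{Approximate solutions and a priori estimates}

For $n<\infty$, \eqref{eq:Truncated} is a finite system of quadratic Schr\"odinger equations on $\R^2$. Its nonlinearity maps $L^4_{t,y}$ to $L^2_{t,y}$. By the Strichartz estimate it can be solved by contraction in $C_TL^2\cap L^4_{t,y}$, for a time depending only on $n$ and the mass. The mass is conserved, since $\int u\,\partial_x(u^2)=0$. So there is a global real-valued solution $u^n$ with $u^n(0)=\Pi_nu_0$.

Its right-hand side lies in $L^2$ on bounded time intervals. Hence $X(T)=\|u^n\|_{Z^0(T)}$ is finite and continuous on $[0,1]$. Mass conservation, \eqref{eq:Duhamel} and Proposition \ref{prop:Bilinear} give
\begin{equation*}
X(T)\leq CR+CT^\delta X(T)^2,
\end{equation*}
with $C$ independent of $n$. By continuity there is $T=T(R)>0$ such that
\begin{equation}
\label{eq:APriori}
\|u^n\|_{Z^0(T')}\leq2CR\qquad\text{for all }n\text{ and all }T'\leq T.
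\end{equation}

Let $a$ be bounded and $\kappa$-admissible. Then $a(k_1+k_2)\lesssim_\kappa a(k_1)+a(k_2)$. The norms in Proposition \ref{prop:Bilinear} depend only on the modulus of the Fourier transform, so
\begin{equation*}
\|Wu^n\|_{Z^0(T)}\lesssim_\kappa\|Wu^n\|_{L^\infty_TL^2}+T^\delta R\|Wu^n\|_{Z^0(T)}.
\end{equation*}
We combine this with Proposition \ref{prop:Weighted}. For $T=T(R,\kappa)$ small we get
\begin{equation}
\label{eq:APrioriWeighted}
\|Wu^n\|_{L^\infty_TL^2}+\|Wu^n\|_{Z^0(T)}\lesssim_\kappa\|Wu_0\|_2.
\end{equation}
This extends to unbounded $\kappa$-admissible weights: apply it to $\min(a,j)$ and let $j\to\infty$.

\subsection{Existence and continuous dependence}

Let $\mathcal K\subseteq\cH^s$ be a compact set of data with $L^2$ norm at most $R$. Choose $\rho_j\geq1$ with $\rho_{j+1}\geq3\rho_j$ such that
\begin{equation*}
\int_{|k|^2\geq\rho_j}|k|^{2s}|\hat f|^2dk\leq2^{-j}\qquad\text{for all }f\in\mathcal K.
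\end{equation*}
Set
\begin{equation*}
\mu(\rho)=\rho^s\Big(1+\sum_{j\geq1}\min\big(1,\log_+(\rho/\rho_j)\big)\Big),\qquad a(k)=\mu(|k|^2).
\end{equation*}
This weight is $(s+1)$-admissible, $\mu(\rho)/\rho^s\to\infty$, and $\|Wf\|_2$ is bounded on $\mathcal K$. Splitting the frequencies at $|k|=\lambda$, we see that
\begin{equation}
\label{eq:Upgrade}
\|f\|_{H^s}\lesssim\lambda^{s+\frac12}\|f\|_{H^{-1/2,0}}+\varepsilon(\lambda)\|Wf\|_2,\qquad\lim_{\lambda\to\infty}\varepsilon(\lambda)=0.
\end{equation}

Take $T=T(R,s)$ so small that \eqref{eq:APriori}, \eqref{eq:APrioriWeighted} and Proposition \ref{prop:Differences} apply. For $u_0\in\mathcal K$ the sequence $(u^n)$ is then Cauchy in $C_TH^{-1/2,0}$ and in $Z^{-1/2}(T)$. By \eqref{eq:APrioriWeighted} and \eqref{eq:Upgrade} it converges in $C_T\cH^s$.

The limit $u$ solves \eqref{eq:ZK} in the sense of distributions, because $(u^n)^2\to u^2$ in $C_TL^1$. It has constant mass, and by lower semicontinuity it obeys \eqref{eq:APriori} and \eqref{eq:APrioriWeighted}. Proposition \ref{prop:Differences} with $n=n'=\infty$ and \eqref{eq:Upgrade} show that $u_0\mapsto u$ is continuous from $\mathcal K$ to $C_T\cH^s$. Since $\mathcal K$ may be any convergent sequence together with its limit, this proves continuous dependence.

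\subsection{Uniqueness and globalization}

Consider two solutions in $L^\infty(I;\cH^0)\cap X^{-\alpha,b}(I)$ with the same data, where $I=[0,T_*]$. By \eqref{eq:Cutoff} their $Z^0(T)$ norms are bounded by some $A\geq1$, uniformly in $T\leq\min(1,T_*)$. The same bound holds after moving the initial time to any point of $I$. By Proposition \ref{prop:Differences} the solutions agree on successive intervals of length $T_1(A)$, and hence on $I$.

Finally, the time $T(R,s)$ depends on the data only through the conserved mass. Repeating the construction on overlapping intervals gives a global solution, which lies in $X^{-\alpha,b}(I)$ for every compact $I$ and depends continuously on $u_0$. This proves Theorem \ref{thm:GWP}. \qed

\section{A long-time bound}
\label{section:Growth}

\begin{proof}[Proof of Theorem \ref{thm:Growth}]
Assume $u_0\neq0$. All constants may depend on $s$ and $\|u_0\|_2$. Put $s'=s-\frac1{40}$. The approximation $u^n$ has finitely many modes, so \eqref{eq:Symmetrized} applies to it with $a(k)=|\xi|^{2s}$. By the mean value theorem,
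\begin{equation*}
|m|\lesssim\xi_{\min}\xi_{\max}^{2s}\lesssim m_0\sum_{i<j}|\xi_i|^{s'}|\xi_j|^{s'}.
\end{equation*}
We use Lemma \ref{lem:Energy}, then \eqref{eq:APriori} and \eqref{eq:APrioriWeighted} for the weight $|\xi|^{2s'}$, and let $n\to\infty$. For some $T=T(s,\|u_0\|_2)$ this yields
\begin{equation*}
\|u(t)\|^2_{H^{s,0}}\leq\|u_0\|^2_{H^{s,0}}+C\|u_0\|^2_{H^{s',0}},\qquad0\leq t\leq T.
\end{equation*}

Let $Q(t)=\|u(t)\|^2_{H^{s,0}}/\|u_0\|_2^2\geq1$ and $\gamma=\frac1{40s}$. By interpolation and mass conservation,
\begin{equation*}
Q(t_0+t)\leq Q(t_0)+CQ(t_0)^{1-\gamma}\qquad\text{for }t_0\geq0,\ 0\leq t\leq T.
\end{equation*}
By concavity, $Q^\gamma$ increases by at most $C$ on each such interval. Thus $Q(t)^\gamma\lesssim(1+t)Q(0)^\gamma$ for $t\geq0$, which is the claim. Negative times follow by reflection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHHT} I.~Bejenaru, S.~Herr, J.~Holmer, and D.~Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

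\bibitem{BHT} I.~Bejenaru, S.~Herr, and D.~Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.

\bibitem{BCW} J.~Bennett, A.~Carbery, and J.~Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.

\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{Fa} A.~V.~Faminskii, \emph{The Cauchy problem for the Zakharov--Kuznetsov equation}, Differential Equations \textbf{31} (1995), 1002--1012.

\bibitem{GH} A.~Gr\"unrock and S.~Herr, \emph{The Fourier restriction norm method for the Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2061--2068.

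\bibitem{HK} S.~Herr and S.~Kinoshita, \emph{Subcritical well-posedness results for the Zakharov--Kuznetsov equation in dimension three and higher}, Ann. Inst. Fourier (Grenoble) \textbf{73} (2023), 1203--1267.

\bibitem{IKT} A.~D.~Ionescu, C.~E.~Kenig, and D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{Ki} S.~Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 451--505.

\bibitem{KS} S.~Kinoshita and R.~Schippa, \emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation}, J. Funct. Anal. \textbf{280} (2021), 108904.

\bibitem{KT} H.~Koch and N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no.~26, 1449--1464.

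\bibitem{LLS} D.~Lannes, F.~Linares, and J.-C.~Saut, \emph{The Cauchy problem for the Euler--Poisson system and derivation of the Zakharov--Kuznetsov equation}, Studies in phase space analysis with applications to PDEs, Birkh\"auser, 2013, 181--213.

\bibitem{LPRT} F.~Linares, M.~Panthee, T.~Robert, and N.~Tzvetkov, \emph{On the periodic Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 3521--3533.

\bibitem{MP} L.~Molinet and D.~Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{32} (2015), 347--371.

\bibitem{MV} L.~Molinet and S.~Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495.

\bibitem{RV} F.~Ribaud and S.~Vento, \emph{Well-posedness results for the three-dimensional Zakharov--Kuznetsov equation}, SIAM J. Math. Anal. \textbf{44} (2012), 2289--2304.

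\bibitem{Sc} R.~Schippa, \emph{On the Cauchy problem for higher dimensional Benjamin--Ono and Zakharov--Kuznetsov equations}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 5189--5215.

\bibitem{Ta} T.~Tao, \emph{Nonlinear dispersive equations. Local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{ZK} V.~E.~Zakharov and E.~A.~Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}

\end{document}
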